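\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quantum Fisher Information and the Wigner-Araki-Yanase Theorem
for Arbitrary Channels}
\author{Claude}
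\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Wigner-Araki-Yanase theorem, an observable that does not commute with
an additive conserved charge can be measured only approximately. The error is
governed by the uncertainty of the charge in the apparatus.

We find the law of this error for every channel between matrix algebras.
A system of linear equations assigns to the channel an index
$\nu\in\{1,2,\dots,\infty\}$, and all values occur. The channel can be
implemented exactly if and only if $\nu=\infty$. Otherwise the least error
with an apparatus of skew information $\sigma^2$ has exact order
$\sigma^{-\nu}$, for every regular quantum Fisher information. We also obtain
the optimal constant for $\nu=1$, the same classification for measurements
under any compact connected Lie group, and a single-letter formula for the
Fisher information needed to implement many copies of a channel.
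\end{abstract}

\smallskip
\noindent 2020 {\sl Mathematics Subject Classification.} Primary 81P15, 81P47;
Secondary 62B10, 94A17.

\noindent {\sl Key words and phrases.} Wigner-Araki-Yanase theorem, uncertainty
principle, quantum Fisher information, metric adjusted skew information,
Kraus span.

\section{Introduction}

Suppose that we want to measure the $x$ component of a spin $1/2$ through an
interaction that conserves the $z$ component of the total angular momentum.
Suppose also that the pointer commutes with the part $L$ of this conserved
quantity carried by the apparatus. The theorem of Wigner, Araki and Yanase
(WAY) says that the measurement cannot be exact \cite{W,AY,Y,LB}. From the
uncertainty principle Ozawa \cite{O1} derived, for the error probability, the
bound
\begin{equation}\label{ozawa}
P_e\geq\frac{1}{4+16\Var_\omega(L)},
\end{equation}
where $\omega$ is the state of the apparatus.

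Only the quantum part of the variance is of use to the apparatus. This part is
measured by the skew information of Wigner and Yanase \cite{WY} or, more
generally, by the metric adjusted skew information
$$
I^f_\omega(L)=\frac{f(0)}{2}\,\|i[\omega,L]\|^2_{\omega,f}\leq\Var_\omega(L)
$$
associated to a regular quantum Fisher information \cite{Han,GII}. Two
questions arise. Which quantum operations can be performed exactly under a
conservation law? For the others, how does the least error depend on the skew
information of the apparatus?

The answers require some notation. Let $\Lambda$ be a channel between matrix
algebras, with Stinespring isometry $V$ and Kraus operators $V_i$. Let $H$ and
$K$ be the charges of its input and of its output. Put $h_0:=I$ and consider
the linear equations
\begin{equation}\label{Ek}
\sum_{j=0}^k\binom kj V^\dag(K^{k-j}\otimes h_j)V=H^k,\qquad k=1,2,\dots,
\end{equation}
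in the self-adjoint matrices $h_1,h_2,\dots$. The {\sl index} $\nu$ of
$\Lambda$ is the least $k$ such that the first $k$ equations have no common
solution, and $\nu:=\infty$ if there is no such $k$. Let $\eps_f(\sigma)$ be the
infimum of the Bures distances from $\Lambda$ to the channels that can be
implemented with $I^f_\omega(L)\leq\sigma^2$.

Our main purpose is to prove that, for all $\Lambda,H,K$ and all regular $f$,
\begin{gather}
\Lambda\text{ can be implemented exactly}\quad\Longleftrightarrow\quad
\nu=\infty,\label{intro-exact}\\
\nu<\infty\quad\Longrightarrow\quad
c\,\sigma^{-\nu}\leq\eps_f(\sigma)\leq C\,\sigma^{-\nu}
\quad\text{for large }\sigma,\label{intro-main}
\end{gather}
with constants $c,C>0$. Thus the exponent is always an integer. Every positive
integer occurs, already for measurements. The law (\ref{ozawa}) belongs to the
case $\nu=1$, the error probability being of order $\eps^2$.

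Particular cases of the problem have been studied for a long time. Ozawa
\cite{O2} extended the WAY theorem to unitary gates, and Tajima, Shiraishi and
Saito \cite{TSS} found the exact asymptotics for them. Tajima and Nagaoka
\cite{TN} treated the mean square error in the measurement of an observable.
Necessary conditions for unsharp measurements were given in \cite{MML}. For
general channels, Tajima, Takagi and Kuramochi \cite{TTK} proved a trade-off
that gives a lower bound of order $1/\sigma$ when suitable input states remain
distinguishable. Tajima and Takagi \cite{TT} proved that an error
$O(1/\sigma)$ is always achievable. In the other direction, channels with
invertible Choi matrix can be implemented exactly \cite{SST}. Tajima and Takagi
asked for a complete and tight description of the cost of Gibbs-preserving
channels, and left open whether the cost can be infinite when their lower
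bound is trivial. We shall see that it can.

The same methods give two exact formulas for the symmetric logarithmic
derivative (SLD) information. Let $\cS:={\rm span}\{V_i^\dag V_j\}$. The first
formula is
\begin{equation}\label{intro-const}
\lim_{\sigma\to\infty}\sigma\,\eps_{SLD}(\sigma)
=\frac12\min_{S\in\cS}\|H-V^\dag KV-S\|.
\end{equation}
For unitary channels this is the result of \cite{TSS}. The second concerns the
least skew information per copy with which $\Lambda^{\otimes n}$ can be
implemented with vanishing error. This rate is
\begin{equation}\label{intro-rate}
\min\bigl\{\|\alpha(h)\|\ :\ V^\dag(K+h)V=H,\ \alpha(h)\in\cS\bigr\},
\end{equation}
where $\alpha(h):=V^\dag(K+h)^2V-H^2$. It is finite precisely when $\nu\geq3$.
For the preparation of a state, (\ref{intro-rate}) gives the value found by
Marvian \cite{M}; see \cite{YT} for conversions between arbitrary states.

The paper is organized as follows.

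Sections \ref{cons} and \ref{qfi} are preliminary. They describe the apparatus
and reduce the problem to pure states.

In Section \ref{ind} we study the index by means of a Smith normal form. In
Section \ref{mainsec} we prove (\ref{intro-main}), in Section \ref{exactsec} we
prove (\ref{intro-exact}), and in Section \ref{constsec} we prove
(\ref{intro-const}).

In Section \ref{standard} we specialize to measurements and give examples of
every index. Section \ref{lie} treats measurements under non-commuting charges.
Section \ref{many} contains the proof of (\ref{intro-rate}).

\section{Channels and conservation laws}\label{cons}

We write $M_d$ (resp. $M_{d,sa}$) for the complex (resp. self-adjoint)
$d\times d$ matrices, $X^\dag$ for the adjoint and $\|X\|$ for the operator
norm. Tensor factors $I$ are often omitted, so that $K+h$ stands for
$K\otimes I+I\otimes h$. The Fourier transform is
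$\hat a(t):=\int e^{itx}a(x)\,dx$.

Fix a channel (a completely positive trace preserving map)
$\Lambda:M_d\to M_{d'}$ and charges $H\in M_{d,sa}$, $K\in M_{d',sa}$. Let
$K=\sum_\kappa\kappa P_\kappa$ be the spectral decomposition. Choose linearly
independent Kraus operators $V_1,\dots,V_r$ and set
$$
V:=\sum_iV_i\otimes e_i:\C^d\to\C^{d'}\otimes\C^r,\qquad
\Gamma(C):=V^\dag(I\otimes C)V.
$$
The space $\cS=\Gamma(M_r)$ is called the {\sl Kraus span}. It contains $I$ and
is closed under adjoints. Linear independence of the $V_i$ means that
$C\mapsto(I\otimes C)V$ is injective on $M_r$.

\begin{definition}
An {\sl apparatus} consists of separable Hilbert spaces $\cR,\cR'$,
self-adjoint operators $L,L'$ on them, a density operator $\omega$ on $\cR$,
and an isometry $U:\C^d\otimes\cR\to\C^{d'}\otimes\cR'$ such that
\begin{equation}\label{law}
Ue^{it(H+L)}=e^{it(K+L')}U\qquad\forall t\in\R.
\end{equation}
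It {\sl implements} the channel
$\tilde\Lambda(\rho):=\Tr_{\cR'}U(\rho\otimes\omega)U^\dag$. It is {\sl pure}
if $\omega$ is the projection on a unit vector $\psi$.
\end{definition}

\begin{definition}
The Bures distance $b(\Lambda,\tilde\Lambda)$ is the infimum of
$\|W_1-W_2\|$ over the Stinespring isometries $W_1,W_2$ of
$\Lambda,\tilde\Lambda$ with a common environment. We call it the {\sl error}
of the apparatus.
\end{definition}

One has $b^2\leq\|\Lambda-\tilde\Lambda\|_\diamond\leq2b$ (see \cite{KSW}).
When $L$ has finite variance we always assume that it has mean zero. This is
achieved by subtracting the same constant from $L$ and $L'$.

\begin{proposition}\label{basic}
Consider a pure apparatus with error $\delta$. Put $W\xi:=U(\xi\otimes\psi)$
and $\chi(t):=\langle\psi,e^{itL}\psi\rangle$.
\begin{itemize}
\item[$(i)$] $W^\dag e^{it(K+L')}W=\chi(t)e^{itH}$.
\item[$(ii)$] If $\Var_\psi(L)\leq\sigma^2$, then $W^\dag(K+L')W=H$ and
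$\|L'W\|\leq\sigma+\|H\|+\|K\|$.
\item[$(iii)$] After adding a summand $\C^r$ to $\cR'$, there is an isometry
$J:\C^r\to\cR'$ with $\|W-(I\otimes J)V\|=\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
Both $(i)$ and $(ii)$ follow from (\ref{law}); for $(ii)$ use
$(K+L')W\xi=U(H\xi\otimes\psi+\xi\otimes L\psi)$.

For $(iii)$, let $\cR_0\subset\cR'$ be the smallest subspace such that
$\C^{d'}\otimes\cR_0$ contains the range of $W$. It has finite dimension.
Stinespring isometries of $\Lambda$ and $\tilde\Lambda$ have the form
$(I\otimes J_1)V$ and $(I\otimes J_2)W$, with isometries $J_1$ on $\C^r$ and
$J_2$ on $\cR_0$. Their distance is a continuous function of the contraction
$J_2^\dag J_1:\C^r\to\cR_0$. These contractions form a compact set, and each of
them is the first component of an isometry $J:\C^r\to\cR_0\oplus\C^r$.
\end{proof}

\section{Skew informations and pure apparatuses}\label{qfi}

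Quantum Fisher informations correspond to the operator monotone functions
$f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ and $f(x)=xf(1/x)$ (see \cite{P}).
The associated mean $m_f(x,y):=yf(x/y)$ is at most $(x+y)/2$, with equality for
$f_{SLD}(x)=(1+x)/2$. From now on $f$ is {\sl regular}, that is, $f(0)>0$.

Let $\omega=\sum_i\lambda_i|\varphi_i\rangle\langle\varphi_i|$, where
$\{\varphi_i\}$ is an orthonormal basis. Suppose that $\Tr(\omega L^2)<\infty$.
The entries $L_{ij}$ of $L$ are then defined whenever $\lambda_i+\lambda_j>0$,
and the metric adjusted skew information is
$$
I^f_\omega(L):=\frac{f(0)}2\sum_{\lambda_i+\lambda_j>0}
\frac{(\lambda_i-\lambda_j)^2}{m_f(\lambda_i,\lambda_j)}\,|L_{ij}|^2 .
$$
It equals the variance on pure states \cite{Han,GII}. The bound on $m_f$ gives
$I^f\geq2f(0)I^{SLD}$. The usual SLD Fisher information is $4I^{SLD}$.

\begin{definition}
Let $\eps_f(\sigma)$ be the infimum of the error over the apparatuses with
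$\Tr(\omega L^2)<\infty$ and $I^f_\omega(L)\leq\sigma^2$. Let $\eps(\sigma)$ be
the infimum over the pure apparatuses with $\Var_\psi(L)\leq\sigma^2$.
\end{definition}

The next proposition rests on the known description of $I^{SLD}$ as the least
variance of a purification \cite{FI,M}.

\begin{proposition}\label{pure}
If $\sigma'>\sigma/\sqrt{2f(0)}$, then
$\eps(\sigma')\leq\eps_f(\sigma)\leq\eps(\sigma)$.
\end{proposition}

\begin{proof}
The second inequality is clear. For the first, purify $\omega$ by
$\psi:=\sum_j\sqrt{\lambda_j}\,\varphi_j\otimes e_j$. Take a finite set of
indices with $\lambda_i>0$. For $i,j$ in this set put
$$
G_{ji}:=-\frac{2\sqrt{\lambda_i\lambda_j}}{\lambda_i+\lambda_j}L_{ij},
$$
and let the other entries of $G$ vanish. The component of $(L+G)\psi$ along
$\varphi_i\otimes e_j$ is
$\sqrt{\lambda_j}L_{ij}(\lambda_j-\lambda_i)/(\lambda_i+\lambda_j)$ if $i,j$ are
in the set, and $\sqrt{\lambda_j}L_{ij}$ otherwise. As the set increases,
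dominated convergence gives
$$
\|(L+G)\psi\|^2\to\frac12\sum
\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}|L_{ij}|^2
=I^{SLD}_\omega(L)\leq\frac{I^f_\omega(L)}{2f(0)}.
$$
The pure apparatus with charges $L+G$, $L'+G$ and isometry $U\otimes I$
implements the same channel.
\end{proof}

Since $2f_{SLD}(0)=1$, the functions $\eps_{SLD}$ and $\eps$ have the same
asymptotic constants.

\section{The index $\nu$ and its properties}\label{ind}

\begin{definition}
Denote by $(E_k)$ the $k$-th equation in (\ref{Ek}). The {\sl index} $\nu$ is
the least $k$ such that $(E_1),\dots,(E_k)$ have no common solution
$h_1,\dots,h_k\in M_{r,sa}$. If there is no such $k$, then $\nu:=\infty$.
\end{definition}

Equation $(E_1)$ is solvable if and only if $H-V^\dag KV\in\cS$. This is the
``Hamiltonian in Kraus span'' condition of quantum metrology \cite{FI,ZJ}.
Conditions related to $(E_1)$ and $(E_2)$ appear in the local simulation of
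families of channels \cite{Ma,KD}.

\begin{example}\label{full}
The unknown $h_k$ enters $(E_k)$ only through $\Gamma(h_k)$. Hence
$\cS=M_d$ implies $\nu=\infty$, for all $H$ and $K$.
\end{example}

To study all the equations at once, define linear maps
$\cT_t:M_r\oplus\C\to M_d$ by
$$
\cT_t(C,z):=V^\dag(e^{itK}\otimes C)V-z\,e^{itH}.
$$
If $C(t)=\sum_j(it)^jh_j/j!$, then $(E_k)$ says that the coefficient of $t^k$ in
$\cT_t(C(t),1)$ vanishes.

\begin{proposition}\label{smith}
\mbox{}
\begin{itemize}
\item[$(i)$] If $\nu<\infty$, there are $\eta,c>0$ such that
$$
|t|,\ \|C-I\|,\ |z-1|\leq\eta\quad\Longrightarrow\quad
\|\cT_t(C,z)\|\geq c|t|^\nu .
$$
\item[$(ii)$] If $\nu=\infty$, there is a function $C(t)$, analytic near $0$,
with $C(0)=I$ and $\cT_t(C(t),1)=0$.
\item[$(iii)$] If $\nu<\infty$, then $\nu<(d+d')^{d^2}$.
\end{itemize}
\end{proposition}

\begin{proof}
The convergent power series in $t$ form a principal ideal domain whose non-zero
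ideals are generated by powers of $t$. The Smith normal form therefore gives
$\cT_t=P(t)D(t)Q(t)$. Here $P,Q$ are analytic and invertible near $0$, and the
only non-zero entries of the rectangular matrix $D(t)$ are
$D_{ii}(t)=t^{k_i}$, $i=1,\dots,s$. Put $u_0:=(I,1)$ and
$$
\nu^*:=\min\{k_i\ :\ i\leq s,\ (Q(0)u_0)_i\neq0\},\qquad\min\emptyset:=\infty.
$$

The function $u(t):=Q(t)^{-1}Q(0)u_0$ is analytic and $u(0)=u_0$. Moreover
$\cT_tu(t)=O(t^{\nu^*})$, and $\cT_tu(t)=0$ if $\nu^*=\infty$. Dividing $u(t)$
by its last component, we may suppose that $u(t)=(C(t),1)$. The Taylor
coefficients of $C$ give matrices $h_j$ that solve $(E_k)$ for all $k<\nu^*$.
Their self-adjoint parts solve the same equations. So $\nu\geq\nu^*$.

Suppose that $\nu^*<\infty$, and let $i$ attain the minimum. For $(t,u)$ near
$(0,u_0)$ the number $|(Q(t)u)_i|$ is bounded away from zero and $P(t)^{-1}$ is
bounded. Hence $\|\cT_tu\|\geq c|t|^{\nu^*}$. A solution of
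$(E_1),\dots,(E_{\nu^*})$ would give a polynomial $C(t)$ with $C(0)=I$ and
$\cT_t(C(t),1)=O(t^{\nu^*+1})$, against this bound. Therefore $\nu=\nu^*$, which
proves $(i)$ and $(ii)$.

Finally $s\leq d^2$, and some $s\times s$ minor of $\cT_t$ is not identically
zero. This minor is divisible by $t^{k_1+\dots+k_s}$. It is also a linear
combination of at most $(d+d')^{d^2}$ exponentials, so by the Vandermonde
determinant its order of vanishing is smaller than this number.
\end{proof}

By $(iii)$, the index is determined by a finite linear system.

\section{The main result}\label{mainsec}

We begin with a way of building apparatuses. It uses a translation invariant
reservoir, as in \cite{A}. The underlying idea, that covariant conversion is
governed by characteristic functions, comes from the theory for pure states
\cite{MS}.

For a matrix valued function $a$ on $\R$ put
$$
\tn{a}:=\Bigl\|\int a(x)^\dag a(x)\,dx\Bigr\|^{1/2}.
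$$
This is the norm of the operator $\xi\mapsto a(\cdot)\xi$ with values in $L^2$.

\begin{proposition}\label{build}
Let $M:\R\to M_{r,sa}$ be continuous, with $M(x)>0$ and $\int M=I$. Set
\begin{equation}\label{q}
q(x):=\sum_\kappa V^\dag\bigl(P_\kappa\otimes M(x-\kappa)\bigr)V,
\end{equation}
so that $\hat q(t)=V^\dag(e^{itK}\otimes\hat M(t))V$. If $p$ is a probability
density with variance $\sigma^2$, there is a pure apparatus with variance
$\sigma^2$ and error at most
$$
\tn{q^{1/2}-p(\cdot-H)^{1/2}}.
$$
\end{proposition}

\begin{proof}
Take $\cR=L^2(\R)$, $\cR'=L^2(\R;\C^r)$ and $\psi=\sqrt p$. Let $L,L'$ be
multiplication by $x$. The formula $Jv:=M(\cdot)^{1/2}v$ defines an isometry
$\C^r\to\cR'$.

On $\C^d\otimes\cR=L^2(\R;\C^d)$, translate the component in each eigenspace of
$H$ by the corresponding eigenvalue. Do the same on $\C^{d'}\otimes\cR'$ with
$K$. After these unitary changes both $H+L$ and $K+L'$ are multiplication by
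$x$. The vector $\xi\otimes\psi$ becomes $p(x-H)^{1/2}\xi$, and
$(I\otimes J)V\xi$ becomes $w(x)\xi$, where
$$
w(x):=\sum_\kappa\bigl(P_\kappa\otimes M(x-\kappa)^{1/2}\bigr)V.
$$
Since $w^\dag w=q>0$, the matrices $u(x):=w(x)q(x)^{-1/2}$ are isometries. Let
$U$ be multiplication by $u(x)$. Then (\ref{law}) holds, and
$$
U(\xi\otimes\psi)-(I\otimes J)V\xi=u(x)\bigl(p(x-H)^{1/2}-q(x)^{1/2}\bigr)\xi.
$$
\end{proof}

\begin{remark}\label{variants}
The construction adapts to other common conventions.

$(a)$ One may require $U$ to be unitary. Tensor $\cR$ with
$\C^{d'}\otimes\C^r$ and $\cR'$ with $\C^d$, both of charge zero, and extend
each $u(x)$ to a unitary matrix.

$(b)$ If $H,K$ have integer spectra, one may require the same of $L,L'$. Indeed
$U$ preserves the cosets $\theta+\mathbb Z$. So $\tilde\Lambda$ is an average of
channels implemented on single cosets, and the average of the variances is at
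most $\sigma^2$. By Carath\'eodory's theorem finitely many cosets suffice.
Shift each to $\mathbb Z$ and take the direct sum. The resulting mixed state has
$I^f\leq\sigma^2$.

$(c)$ Restricting $\psi$ to a large interval, one gets bounded $L,L'$ with an
arbitrarily small change of the variance and of the error.
\end{remark}

Call a smooth probability density $g>0$ {\sl admissible} if it has variance $1$
and every quotient $g^{(j)}/g$ is bounded. An example is
$g(x)=1/(2\cosh(\pi x/2))$.

\begin{proposition}\label{upper}
Let $k\geq1$, and let $h_1,\dots,h_k\in M_{r,sa}$ satisfy
$(E_1),\dots,(E_{k-1})$. Let $D$ be the left side minus the right side of
$(E_k)$. For every admissible $g$, as $\sigma\to\infty$,
$$
\eps(\sigma)\leq\frac{\|D\|}{2\,k!}
\Bigl(\int\frac{(g^{(k)})^2}{g}\Bigr)^{1/2}\sigma^{-k}+O(\sigma^{-k-1}).
$$
\end{proposition}

\begin{proof}
Put $p(x):=g(x/\sigma)/\sigma$. All the estimates below are uniform in $x$. We
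have $p^{(j)}=O(\sigma^{-j})p$, and hence $p(x-y)=(1+O(1/\sigma))p(x)$ for
bounded $y$. Define
$$
M(x):=\sum_{j=0}^k\frac{(-1)^j}{j!}\,p^{(j)}(x)\,h_j .
$$
Then $\int M=I$, and $M=p\,(I+O(1/\sigma))$ is positive definite for large
$\sigma$. Taylor's formula in (\ref{q}) gives
\begin{align*}
q(x)&=\sum_{l=0}^k\frac{(-1)^l}{l!}p^{(l)}(x)
\sum_{j=0}^l\binom ljV^\dag(K^{l-j}\otimes h_j)V+O(\sigma^{-k-1})p(x),\\
p(x-H)&=\sum_{l=0}^k\frac{(-1)^l}{l!}p^{(l)}(x)H^l+O(\sigma^{-k-1})p(x).
\end{align*}
The terms with $l<k$ agree, so
\begin{equation}\label{residual}
q(x)-p(x-H)=\frac{(-1)^k}{k!}p^{(k)}(x)D+O(\sigma^{-k-1})p(x).
\end{equation}
Both $q(x)/p(x)$ and $p(x-H)/p(x)$ are $I+O(1/\sigma)$. On the segment joining
them the derivative of the matrix square root is
$\frac12{\rm id}+O(1/\sigma)$. Therefore
$$
q(x)^{1/2}-p(x-H)^{1/2}
=\frac{(-1)^k}{2\,k!}\frac{p^{(k)}(x)}{\sqrt{p(x)}}D
+O(\sigma^{-k-1})\sqrt{p(x)},
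$$
and Proposition \ref{build} applies.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\nu<\infty$. For every regular $f$ there are $c,C>0$ such that,
for all large $\sigma$,
$$
c\,\sigma^{-\nu}\leq\eps_f(\sigma)\leq C\,\sigma^{-\nu}.
$$
\end{theorem}

\begin{proof}
By Proposition \ref{pure} it suffices to consider $\eps(\sigma)$. The upper
bound is Proposition \ref{upper} with $k=\nu$.

Take a pure apparatus with error $\delta$. With the notation of Proposition
\ref{basic}, put $C(t):=J^\dag e^{itL'}J$. The compressions of $e^{it(K+L')}$ by
the isometries $(I\otimes J)V$ and $W$ differ by at most $2\delta$. That is,
\begin{equation}\label{key}
\|\cT_t(C(t),\chi(t))\|\leq2\delta\qquad\forall t\in\R.
\end{equation}
Suppose that the variance is at most $\sigma^2$, with $\sigma\geq1$, and put
$s:=\sigma+\|H\|+\|K\|$. Then $|\chi(t)-1|\leq s|t|$ and
$$
\|(I\otimes(C(t)-I))V\|\leq\|(e^{itL'}-I)(I\otimes J)V\|
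\leq|t|\,\|L'W\|+2\delta\leq s|t|+2\delta .
$$
Since $C\mapsto(I\otimes C)V$ is injective, there is $a\geq1$, depending only on
$V$, such that
$$
\|C(t)-I\|\leq a(s|t|+2\delta).
$$
Let $\eta,c$ be as in Proposition \ref{smith}$(i)$, and choose $t=\eta/(2as)$.
If $\delta\leq\eta/(4a)$, that proposition applies and (\ref{key}) gives
$2\delta\geq ct^\nu$. In all cases
$$
\delta\geq\min\Bigl\{\frac{\eta}{4a},\
\frac c2\Bigl(\frac{\eta}{2as}\Bigr)^\nu\Bigr\}.
$$
\end{proof}

\begin{remark}
In the diamond norm the least error has exact order $\sigma^{-2\nu}$. The lower
bound follows from $b^2\leq\|\cdot\|_\diamond$. For the upper bound, let $e(x)$
be the left side of (\ref{residual}) with $k=\nu$. In the proof of Proposition
\ref{build} replace $w$ by $w-w_1$, where
$$
w_1(x):=\frac12\sum_\kappa\bigl(P_\kappa\otimes M(x-\kappa)^{-1/2}\bigr)Ve(x).
$$
Then $(w-w_1)^\dag(w-w_1)=p(x-H)+O(\sigma^{-2\nu})p(x)$, so the new $W$ is within
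$O(\sigma^{-2\nu})$ of $w-w_1$. Since $\int e=0$, the operator
$I\otimes J^\dag$ annihilates $w_1$. The terms linear in $w_1$ thus disappear in
the partial trace, and the quadratic term is $O(\sigma^{-2\nu})$.
\end{remark}

\section{Conditions for exact implementation}\label{exactsec}

In $(i)$ below the charge of the apparatus need not have any finite moment.

\begin{theorem}\label{exact}
The following are equivalent.
\begin{itemize}
\item[$(i)$] Some apparatus implements $\Lambda$ exactly.
\item[$(ii)$] Some pure apparatus of finite variance implements $\Lambda$
exactly.
\item[$(iii)$] $\nu=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
It is clear that $(ii)$ implies $(i)$.

$(i)\Rightarrow(iii)$. Purify $\omega$, giving charge zero to the purifying
system. Then (\ref{key}) holds with $\delta=0$. The pair $(C(t),\chi(t))$ is
continuous and equals $(I,1)$ at $t=0$. If $\nu$ were finite, this would
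contradict Proposition \ref{smith}$(i)$ for small $t\neq0$.

$(iii)\Rightarrow(ii)$. Let $C(t)$ be given by Proposition \ref{smith}$(ii)$. For
real $t$ the function $C(-t)^\dag$ solves the same equation. Taking the average,
we may suppose that $C(-t)=C(t)^\dag$. Multiply $C$ by a smooth even cut-off
equal to $1$ on a small interval $[-t_0,t_0]$. The product is the Fourier
transform of a Schwartz function $F:\R\to M_{r,sa}$, and $\int F=I$.

The function $F$ need not be positive. We correct this by convolution with a
slowly varying density whose Fourier transform is supported in $[-t_0,t_0]$.
The density $g_0(x):=\frac2\pi(1+x^2)^{-2}$ has finite variance. It satisfies
$|g_0'|\leq2g_0$ and $g_0(x-y)\leq(1+|y|)^4g_0(x)$, whence
\begin{equation}\label{slow}
|g_0(x-y)-g_0(x)|\leq2|y|(1+|y|)^4g_0(x).
\end{equation}
Let $\phi$ be a probability density in the Schwartz class with $\hat\phi$ of
compact support. Then $g:=g_0*\phi$ is positive, has finite variance and again
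satisfies (\ref{slow}). Moreover $\hat g$ has compact support.

For $\sigma\geq1$ put $p(x):=g(x/\sigma)/\sigma$ and $M:=F*p$. Then $\int M=I$
and
$$
\|M(x)-p(x)I\|\leq\frac{2p(x)}{\sigma}\int\|F(y)\|\,|y|(1+|y|)^4\,dy.
$$
Fix $\sigma$ so large that $M>0$ and that $\hat p$ is supported in
$[-t_0,t_0]$. For every real $t$,
$$
\hat q(t)=\hat p(t)\,V^\dag(e^{itK}\otimes\hat F(t))V=\hat p(t)e^{itH}.
$$
Hence $q=p(\cdot-H)$, and the apparatus of Proposition \ref{build} has error
zero.
\end{proof}

\section{The optimal constant for index one}\label{constsec}

Set
$$
\gamma:=\min_{S\in\cS}\|H-V^\dag KV-S\|.
$$
The minimum is attained at a self-adjoint $S$, and $\gamma>0$ if and only if
$\nu=1$. The lower bound in the next theorem is a variant of the trade-off
arguments of \cite{TSS,TTK}. The point is that it is asymptotically attained for
every channel.

\begin{theorem}\label{const}
For every $\sigma>0$,
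$$
\eps_{SLD}(\sigma)\geq\frac{\gamma}{2(\sigma+\|H\|+2\|K\|)}.
$$
Moreover $\lim_{\sigma\to\infty}\sigma\,\eps_{SLD}(\sigma)=\gamma/2$.
\end{theorem}

\begin{proof}
By Proposition \ref{pure} we may consider $\eps(\sigma)$. For the inequality we
may assume that $\gamma>0$. By duality there is a self-adjoint $Z$, orthogonal
to $\cS$ and of trace norm $2$, with $\Tr Z(H-V^\dag KV)=2\gamma$. Since
$I\in\cS$, we have $Z=\rho_1-\rho_0$ for two states $\rho_0,\rho_1$.

Take a pure apparatus with error $\delta$ and variance at most $\sigma^2$. Let
$\mu_j$ be the density of the law of $L'$ in the state $W\rho_jW^\dag$, with
respect to a common dominating measure. If $W$ is replaced by $(I\otimes J)V$
the two laws coincide, because $Z\perp\cS$. The Hellinger distance between the
laws of an observable in two unit vectors is at most the distance between the
vectors. Applying this to purifications of $\rho_0$ and $\rho_1$, we get
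$\|\sqrt{\mu_1}-\sqrt{\mu_0}\|_2\leq2\delta$. By Proposition \ref{basic}$(ii)$
and the Cauchy-Schwarz inequality,
$$
\int x(\mu_1-\mu_0)
=\int x(\sqrt{\mu_1}+\sqrt{\mu_0})(\sqrt{\mu_1}-\sqrt{\mu_0})
\leq4\delta(\sigma+\|H\|+\|K\|).
$$
The left side equals $\Tr Z(H-W^\dag KW)$, which is at least
$2\gamma-4\delta\|K\|$. This proves the inequality.

Now use Proposition \ref{upper} with $k=1$, choosing $h_1$ so that
$\|D\|=\gamma$. It remains to find admissible densities whose Fisher information
$\int(g')^2/g$ is arbitrarily close to $1$. Let $g_a$ be the density
proportional to $\exp(a^2-a\sqrt{a^2+x^2})$, and let $v_a$ be its variance. As
$a\to\infty$ the exponent decreases to $-x^2/2$, so $v_a\to1$. All the quotients
$g_a^{(j)}/g_a$ are bounded, and $|g_a'/g_a|\leq|x|$. Rescaled to variance $1$,
the density $g_a$ is thus admissible and has Fisher information at most
$v_a^2$.
\end{proof}

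For $2\leq\nu<\infty$ Proposition \ref{upper} gives an explicit constant, but we
do not determine the optimal one.

\section{Relation with the standard WAY theorem}\label{standard}

A measurement with effects $E_a\geq0$, $\sum_aE_a=I$, is the channel
$$
\Lambda(\rho)=\sum_a\Tr(E_a\rho)\,|e_a\rangle\langle e_a|.
$$
The Yanase condition, that the pointer commute with the charge, corresponds to
$K=0$. Write $E_a=\sum_i|v_{ai}\rangle\langle v_{ai}|$ with orthogonal vectors.
The Kraus operators are $|e_a\rangle\langle v_{ai}|$, so
$$
\cS=\sum_aE_aM_dE_a.
$$
When $K=0$, equation $(E_k)$ reads $\Gamma(h_k)=H^k$. We obtain the following.

\begin{corollary}\label{meas}
For a measurement, $\nu=\inf\{k\geq1:H^k\notin\cS\}$. The measurement can be
performed exactly under the Yanase condition if and only if every spectral
projection of $H$ lies in $\sum_aE_aM_dE_a$.
\end{corollary}

If the $E_a$ are projections, $\cS$ is their commutant, which is an algebra.
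Then $\nu=\infty$ if $H$ commutes with all the $E_a$, and $\nu=1$ otherwise.
This is the WAY theorem, and it explains why higher indices are not seen with
sharp observables. For the spin of the Introduction $\gamma=1/2$, so
$\eps^2\sim1/(16\sigma^2)$, in agreement with (\ref{ozawa}). On the other hand,
by Example \ref{full}, every informationally complete measurement can be
performed exactly, even when all its effects have rank one.

\begin{proposition}\label{all}
For every integer $k\geq1$ there is a measurement on $\C^{k+1}$ with $\nu=k$.
\end{proposition}

\begin{proof}
Let $H={\rm diag}(0,1,\dots,k)$, and let $\phi_0,\dots,\phi_k$ be the Fourier
basis. The Bernstein polynomials
$$
b_l(x):=\binom{k-1}{l}\Bigl(\frac xk\Bigr)^l\Bigl(1-\frac xk\Bigr)^{k-1-l},
\qquad l=0,\dots,k-1,
$$
are non-negative on $[0,k]$, add up to $1$, and span the polynomials of degree
less than $k$. Consider the effects
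$$
E_{l,j}:=b_l(H)^{1/2}|\phi_j\rangle\langle\phi_j|\,b_l(H)^{1/2}.
$$
They have rank one, so $\cS$ is their linear span. Since
$\sum_jE_{l,j}=b_l(H)$, we have $H,\dots,H^{k-1}\in\cS$. The diagonal of
$E_{l,j}$ is $b_l(H)/(k+1)$. Thus the diagonal of any element of $\cS$ is a
polynomial in $H$ of degree less than $k$. As $H$ has $k+1$ distinct
eigenvalues, $H^k\notin\cS$.
\end{proof}

\begin{remark}
The lower bound of \cite{TT} requires orthogonal states $\rho_0,\rho_1$ with
orthogonal images and with
$\rho_0^{1/2}(H-V^\dag KV)\rho_1^{1/2}\neq0$. Orthogonality of the images means
that $\rho_0^{1/2}\cS\rho_1^{1/2}=0$, so such a pair can exist only if $\nu=1$.
It is left open there whether a Gibbs-preserving channel without such a pair
can have infinite cost.

Take the measurement above with $k\geq2$, at inverse temperature $\log2$. Its
outcomes have rational probabilities in the Gibbs state. Split each effect into
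equal parts so that all the probabilities become equal. This does not change
$\cS$, and it makes the channel Gibbs-preserving for $K=0$. A thermal operation
assisted by an ancilla is a particular apparatus. By Theorem \ref{main} the cost
diverges as the error tends to zero, so the answer is affirmative.
\end{remark}

\section{Non-commuting charges}\label{lie}

For measurements the classification extends to several charges, such as the
three components of angular momentum. Let $G$ be a compact connected Lie group
of dimension $k\geq1$, with a bi-invariant metric. Let
$\pi(\exp tX)=e^{itH_X}$ be a unitary representation on $\C^d$, and let $G$ act
trivially on $\C^{d'}$.

In a {\sl $G$-apparatus} the spaces $\cR,\cR'$ carry continuous unitary
representations of $G$, and $U$ is an intertwiner. Let $H_a$ and $L_a$ be the
generators on $\C^d$ and $\cR$ associated to an orthonormal basis of the Lie
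algebra. Define $\eps_f^G(\sigma)$ as before, with the constraint
$\sum_aI^f_\omega(L_a)\leq\sigma^2$, and put
$$
\nu_G:=\inf\{j\geq1\ :\ H_X^j\notin\cS\text{ for some }X\}.
$$

\begin{theorem}\label{group}
If $\nu_G<\infty$, no $G$-apparatus implements $\Lambda$ exactly, and
$\eps^G_f(\sigma)$ has exact order $\sigma^{-\nu_G}$. If $\nu_G=\infty$, some
pure $G$-apparatus with finite variances implements $\Lambda$ exactly.
\end{theorem}

\begin{proof}
A $G$-apparatus is an apparatus for each $H_X$. Since $I^f_\omega$ is a positive
quadratic form, $I^f_\omega(L_X)\leq\sum_aI^f_\omega(L_a)$ for unit vectors $X$.
So the negative statements follow from Theorems \ref{main} and \ref{exact}.

For the construction we use the regular representation, as in \cite{KMP}. Let
$\cR=L^2(G)$ and $\cR'=L^2(G;\C^r)$, with $G$ acting by left translations. Let
$Y_a$ be the generators of right translations, so that
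$\Delta:=\sum_aY_a^2=\sum_aL_a^2$ is the Laplacian. Let $\delta_e$ be the Dirac
distribution at the identity. For $\sigma\geq1$ put
$$
p:=c_\sigma(\sigma^2+\Delta)^{-2k},\qquad
p_\pi:=c_\sigma\Bigl(\sigma^2+\sum_a(Y_a+H_a)^2\Bigr)^{-2k},\qquad
\psi:=p^{1/2}\delta_e,
$$
where $c_\sigma$ normalizes $\psi$. By Weyl's law
$\Tr(\sigma^2+\Delta)^{-j}$ has exact order $\sigma^{k-2j}$ for $j>k/2$. Hence
$$
\sum_a\Var_\psi(L_a)\leq\langle\psi,(\sigma^2+\Delta)\psi\rangle
=\frac{\Tr(\sigma^2+\Delta)^{1-2k}}{\Tr(\sigma^2+\Delta)^{-2k}}=O(\sigma^2).
$$
The unitary $(T\varphi)(g):=\pi(g)^{-1}\varphi(g)$ on $L^2(G;\C^d)$ turns the
product representation into left translation. It satisfies
$TY_aT^{-1}=Y_a+H_a$ and fixes the distributions $\delta_e\otimes\xi$. Thus
\begin{equation}\label{Tpsi}
T(\psi\otimes\xi)=p_\pi^{1/2}(\delta_e\otimes\xi).
\end{equation}

Each eigenspace $\mathcal E$ of $\Delta$ is finite dimensional and invariant
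under the $Y_a$. Let $s^2$ be the value of $\sigma^2+\Delta$ on $\mathcal E$.
There $p$ is a scalar, $\|Y_a/s\|\leq1$, and
$$
p_\pi=p\,\Bigl(I+2z\sum_a\frac{Y_a}{s}\otimes H_a+z^2\sum_aH_a^2\Bigr)^{-2k}
\qquad\text{at }z=\frac1s\leq\frac1\sigma.
$$
The last factor is analytic and bounded in a disc around $z=0$, uniformly in
$\mathcal E$ and $\sigma$. Its $j$-th Taylor coefficient involves only products
of $j$ generators $H_a$. By polarization and the commutation relations, such
products are linear combinations of powers $H_X^i$ with $i\leq j$. So they lie
in $\cS$ when $j<\nu_G$.

Choose a linear map $\Theta:M_d\to M_r$ that preserves adjoints, with
$\Theta(I)=I$ and $\Gamma\Theta={\rm id}$ on $\cS$. It is completely bounded.
On each eigenspace define $M:=({\rm id}\otimes\Theta)(p_\pi)$ and
$q:=({\rm id}\otimes\Gamma)(M)$. For large $\sigma$, uniformly in $\mathcal E$,
$$
M=p\,(I+O(1/\sigma))>0,\qquad q-p_\pi=p\,O(\sigma^{-\nu_G}).
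$$
Hence $q^{1/2}-p_\pi^{1/2}=p^{1/2}O(\sigma^{-\nu_G})$. If $\nu_G=\infty$, then
$q=p_\pi$.

By (\ref{Tpsi}) the partial inner product
$\langle\delta_e,p_\pi\delta_e\rangle$, summed over the eigenspaces, is $I$. So
$\langle\delta_e,M\delta_e\rangle=\Theta(I)=I$, and
$Jv:=M^{1/2}(\delta_e\otimes v)$ is an isometry. The operator
$u:=M^{1/2}Vq^{-1/2}$ is an isometry that commutes with left translations. Put
$U:=uT$. Then
$$
\|U(\psi\otimes\xi)-(I\otimes J)V\xi\|
=\|(p_\pi^{1/2}-q^{1/2})(\delta_e\otimes\xi)\|=O(\sigma^{-\nu_G})\|\xi\|,
$$
and the left side vanishes if $\nu_G=\infty$.
\end{proof}

The case of several charges acting non-trivially on the output is not covered
by this argument.

\section{The optimal rate for many copies}\label{many}

We return to one charge and arbitrary $K$. For a matrix $A$, let $A^{[n]}$ be
the sum of its copies on the $n$ factors of a tensor power. Let $\eps_n$ be the
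function $\eps$ for the channel $\Lambda^{\otimes n}$ with charges $H^{[n]}$ and
$K^{[n]}$.

\begin{definition}
The {\sl cost rate} of $\Lambda$ is
$$
R(\Lambda):=\inf\{v>0:\eps_n(\sqrt{nv})\to0\},\qquad\inf\emptyset:=\infty.
$$
\end{definition}

By Proposition \ref{pure}, the same number is obtained with mixed apparatuses
and the constraint $I^{SLD}_\omega(L)\leq nv$.

If $h\in M_{r,sa}$ satisfies $V^\dag(K+h)V=H$, which is $(E_1)$, then
\begin{equation}\label{alpha}
\alpha(h):=V^\dag(K+h)^2V-H^2=\bigl((K+h)V-VH\bigr)^\dag\bigl((K+h)V-VH\bigr).
\end{equation}
Let $\cH$ be the set of these $h$ for which $\alpha(h)\in\cS$. The latter
condition says that $(E_2)$ can be solved with $h_1=h$. So $\cH$ is an affine
space, and it is non-empty if and only if $\nu\geq3$. By (\ref{alpha}) the
function $\|\alpha(h)\|$ is coercive on $\cH$.

We need to pass from Fourier transforms to square roots, with no dependence on
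the dimension.

\begin{lemma}\label{roots}
Let $\theta>0$, and let $p$ be a Gaussian density of variance at least $\theta$.
Let $p_n:=p(\cdot-A_n)$, with self-adjoint matrices $A_n$ of arbitrary sizes.
Let $q_n\geq0$ be continuous matrix functions of the same sizes, with
$\int q_n=I$. Suppose that, for every $t$,
$$
\|\hat q_n(t)\|\leq e^{-\theta t^2/2},\qquad\|\hat q_n(t)-\hat p_n(t)\|\to0.
$$
Then $\tn{q_n^{1/2}-p_n^{1/2}}\to0$.
\end{lemma}

\begin{proof}
By Fourier inversion $q_n$ and $p_n$ are bounded by $B:=(2\pi\theta)^{-1/2}$. Let
$P$ be a real polynomial with $P(0)=0$. The Fourier transform of $P(q_n)$ is a
linear combination of convolution powers of $\hat q_n$, and similarly for $p_n$.
By dominated convergence the transform of $P(q_n)-P(p_n)$ tends to zero in norm
at each $t$. It is also bounded by a fixed sum of Gaussians. Plancherel's
theorem, and evaluation at $t=0$, give
\begin{equation}\label{poly}
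\tn{P(q_n)-P(p_n)}\to0,\qquad
\Bigl\|\int P(q_n)-\Bigl(\int P(p)\Bigr)I\Bigr\|\to0.
\end{equation}
Since $\int q_n=I$, Weierstrass' theorem extends the second limit to all the
functions $u\,w(u)$ with $w$ continuous on $[0,B]$.

Fix $\eta>0$. Take $P(u)=uP_1(u)$, where $P_1$ is uniformly close on $[0,B]$ to
$\min\{u^{-1/2},j\}$ and $j$ is large. Then
$\int(\sqrt p-P(p))^2<\eta^2$, so $\tn{p_n^{1/2}-P(p_n)}<\eta$. Moreover
$(\sqrt u-P(u))^2=u\,w(u)$ with $w(u)=(1-\sqrt uP_1(u))^2$. Hence
$\limsup\tn{q_n^{1/2}-P(q_n)}\leq\eta$. The first limit in (\ref{poly}) now gives
$\limsup\tn{q_n^{1/2}-p_n^{1/2}}\leq2\eta$.
\end{proof}

\begin{proposition}\label{direct}
If $h\in\cH$, then $R(\Lambda)\leq\|\alpha(h)\|$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(h)$, and fix $v>\|\alpha\|$ and $\theta>0$. Since
$\alpha\in\cS$, there is $N\in M_{r,sa}$ with $\Gamma(N)=v-\alpha$. Put
$\bar N:=N^{[n]}/n$ and $\bar\alpha:=\alpha^{[n]}/n$. Let $\phi$ be a real smooth
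function of compact support with $\phi(x)^2=x$ on $[v-\|\alpha\|,v]$.

We divide all charges by $\sqrt n$. Let $g_\theta$ be the centered Gaussian
density of variance $\theta$, and let $\zeta$ be a standard Gaussian variable.
We apply Proposition \ref{build} to $\Lambda^{\otimes n}$ with
$$
M_n(x):=\E\,g_\theta\bigl(x-h^{[n]}/\sqrt n-\zeta\phi(\bar N)\bigr).
$$
The term $\zeta\phi(\bar N)$ adds noise in such a way that the total variance no
longer depends on the input. In the three estimates below $t$ is fixed, and
$o(1)$ refers to the operator norm.

$(a)$ We have $\|[h^{[n]},\bar N]\|\leq2\|h\|\|N\|$. For self-adjoint $A,B$ one
has the standard bounds
\begin{gather*}
\|[A,\phi(B)]\|\leq\|[A,B]\|\cdot\frac1{2\pi}\int|s\hat\phi(s)|\,ds,\\
\|e^{i(A+B)}-e^{iA}e^{iB}\|\leq\tfrac12\|[A,B]\|.
\end{gather*}
Averaging over $\zeta$, we get
$$
\hat M_n(t)=e^{-\theta t^2/2}\,e^{ith^{[n]}/\sqrt n}\,
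e^{-t^2\phi(\bar N)^2/2}+o(1).
$$

$(b)$ The matrix $Z:=NV-V\Gamma(N)$ satisfies $V^\dag Z=0$. So the $n$ operators
$V^{\otimes(i-1)}\otimes Z\otimes V^{\otimes(n-i)}$ have orthogonal ranges, and
$$
\|\bar NV^{\otimes n}-V^{\otimes n}(v-\bar\alpha)\|\leq\|Z\|/\sqrt n.
$$
It follows that $F(\bar N)V^{\otimes n}=V^{\otimes n}F(v-\bar\alpha)+o(1)$ for
polynomials $F$, and then for continuous $F$. In particular
$$
e^{-t^2\phi(\bar N)^2/2}\,V^{\otimes n}
=V^{\otimes n}e^{-t^2(v-\bar\alpha)/2}+o(1).
$$

$(c)$ The contractions $V^\dag e^{is(K+h)}V$ and $e^{isH}e^{-s^2\alpha/2}$ differ
by $O(s^3)$. Taking $s=t/\sqrt n$ and $n$-th tensor powers,
$$
(V^{\otimes n})^\dag e^{it(K^{[n]}+h^{[n]})/\sqrt n}\,V^{\otimes n}
=e^{itH^{[n]}/\sqrt n}e^{-t^2\bar\alpha/2}+o(1).
$$

Together these estimates give
$$
\hat q_n(t)=e^{-(v+\theta)t^2/2}e^{itH^{[n]}/\sqrt n}+o(1),
$$
and clearly $\|\hat q_n(t)\|\leq e^{-\theta t^2/2}$. By Lemma \ref{roots} the
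error tends to zero when $p$ is Gaussian with variance $v+\theta$. In the
original units the variance is $n(v+\theta)$.
\end{proof}

The converse uses a form of H\'ajek's projection \cite{Haj} to extract a
one-copy matrix $h$ from an arbitrary sequence of apparatuses.

\begin{proposition}\label{converse}
Suppose that $\eps_n(\sqrt{nv})\to0$. For every faithful state $\rho$ there is
$h\in\cH$ with $\Tr\rho\,\alpha(h)\leq v$.
\end{proposition}

\begin{proof}
Take pure apparatuses with variance at most $nv$ and error tending to zero. Let
$J_n$ be the isometries of Proposition \ref{basic}$(iii)$. Let $\tau$ be the
marginal of $V\rho V^\dag$ on $\C^r$. It is faithful, because $\rho$ is faithful
and the $V_i$ are linearly independent. Let $\mathcal F$ be the set of the
states $\rho'$ with the same marginal $\tau$, that is, with
$\rho'-\rho\perp\cS$.

{\sl Step 1: limit laws.}
Let $\rho'\in\mathcal F$, let $\Omega\in\C^d\otimes\C^d$ be a purification of
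$\rho'$, and let $B$ be an observable of the second factor. One-copy means and
covariances of $K$, $B$ and matrices on $\C^r$ are taken in the vector
$V\Omega$. In the vector $J_n(V\Omega)^{\otimes n}$ consider the commuting
observables
$$
y_n:=\frac{L'-n\,c(\rho')}{\sqrt n},\qquad
z_n:=\frac{K^{[n]}-n\langle K\rangle}{\sqrt n},\qquad
w_n:=\frac{B^{[n]}-n\langle B\rangle}{\sqrt n},
$$
where $c(\rho'):=\Tr\rho'(H-V^\dag KV)$.

Pass to a subsequence along which $L/\sqrt n$, in the initial state of the
apparatus, converges in law to a variable $\ell$. Then $\Var\ell\leq v$. The
error tends to zero, so (\ref{law}) and the central limit theorem give
\begin{equation}\label{clt}
(y_n+z_n,w_n)\to(\ell+x,w)\quad\text{in law}.
\end{equation}
Here $(x,w)$ is centered Gaussian, has the covariance of $(H,B)$ in $\Omega$,
and is independent of $\ell$. In particular $y_n$ is tight.

The law of $L'$ depends only on $\tau$. Tightness therefore forces
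$c(\rho')=c(\rho)$ on $\mathcal F$, and the law of $y_n$ does not depend on
$\rho'$ or $B$. Pass to a subsequence along which $y_n\to y$ in law. Since
$y_n$ is the difference of two sequences whose limit laws have finite second
moments, $y$ has finite variance.

{\sl Step 2: the matrix $h$.}
Let $\phi_j(t):=\max\{-j,\min\{t,j\}\}$ and $G:=J_n^\dag\phi_j(y_n)J_n$. Define
$h_{n,j}\in M_{r,sa}$ by $\Tr\tau h_{n,j}=0$ and
\begin{equation}\label{hajek}
\Tr(h_{n,j}Z)=\frac1{\sqrt n}\sum_{i=1}^n
\Tr\bigl(G\cdot\tau^{\otimes(i-1)}\otimes Z\otimes\tau^{\otimes(n-i)}\bigr)
\qquad\text{if }\Tr Z=0.
\end{equation}
This matrix does not depend on $\rho'$ or $B$. For
$Z=\frac12(\tau h_{n,j}+h_{n,j}\tau)$ the right side is the symmetrized
covariance of $G$ and $h_{n,j}^{[n]}/\sqrt n$ in the state $\tau^{\otimes n}$.
The Cauchy-Schwarz inequality and $G^2\leq J_n^\dag\phi_j(y_n)^2J_n$ give
\begin{equation}\label{hbound}
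\Var_\tau(h_{n,j})\leq\Var_{\tau^{\otimes n}}(G)\leq\Var\phi_j(y_n).
\end{equation}
Next take for $Z$ the marginal on $\C^r$ of
$(K-\langle K\rangle)|V\Omega\rangle\langle V\Omega|$, and then do the same with
$B$. In these two cases (\ref{hajek}) reads
\begin{equation}\label{hcov}
\Cov(h_{n,j},K)=\E[\phi_j(y_n)z_n],\qquad\Cov(h_{n,j},B)=\E[\phi_j(y_n)w_n].
\end{equation}
By (\ref{hbound}) and a diagonal argument we may suppose that
$h_{n,j}\to h_{\infty,j}$ for every $j$. Then
$\Var_\tau(h_{\infty,j})\leq\Var\phi_j(y)\leq\Var y$. Let $h$ be a limit point of
$h_{\infty,j}$ as $j\to\infty$. It satisfies $\Var_\tau(h)\leq\Var y$.

{\sl Step 3: the equations for $h$.}
Given $\rho'$ and $B$, let $(y,z,w)$ be a limit in law of $(y_n,z_n,w_n)$ along a
further subsequence. The pair $(z,w)$ is centered Gaussian with the covariance
of $(K,B)$. The variables $z_n,w_n$ have bounded second moments, so we may let
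$n\to\infty$ and then $j\to\infty$ in (\ref{hcov}). This gives
$$
\Cov(y,z)=\Cov(h,K),\qquad\Cov(y,w)=\Cov(h,B).
$$
By (\ref{clt}) we have $\Cov(y+z,w)=\Cov_\Omega(H,B)$, that is,
$$
\Cov_\Omega\bigl(V^\dag(K+h)V-H,\ B\bigr)=0.
$$
Take $\rho'=\rho$. Since $\rho$ is faithful and $B$ is arbitrary,
$V^\dag(K+h)V-H$ is a scalar. Adding a constant to $h$, we obtain $(E_1)$.

Finally, (\ref{clt}) gives $\Var(y+z)=\Var\ell+\Var_{\rho'}(H)$. On the other
hand
\begin{align*}
\Var(y+z)&=\Var y-\Var_\tau(h)+\Var(K+h)\\
&=\Var y-\Var_\tau(h)+\Var_{\rho'}(H)+\Tr\rho'\alpha(h).
\end{align*}
Hence, for every $\rho'\in\mathcal F$,
$$
\Tr\rho'\alpha(h)=\Var\ell-\bigl(\Var y-\Var_\tau(h)\bigr)\leq v.
$$
The middle term does not depend on $\rho'$. The set $\mathcal F$ contains
$\rho+Z$ for all small self-adjoint $Z\perp\cS$. So $\alpha(h)$ is orthogonal to
all these $Z$, and $\alpha(h)\in\cS$.
\end{proof}

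\begin{theorem}\label{rate}
If $\nu\leq2$, then $R(\Lambda)=\infty$. If $\nu\geq3$, then
$$
R(\Lambda)=\min_{h\in\cH}\|\alpha(h)\|.
$$
\end{theorem}

\begin{proof}
By Proposition \ref{direct} only the lower bounds remain. Suppose that
$\eps_n(\sqrt{nv})\to0$. By Proposition \ref{converse} the space $\cH$ is
non-empty, so $\nu\geq3$. Moreover $\inf_{h\in\cH}\Tr\rho\,\alpha(h)\leq v$ for
faithful $\rho$. Since $\alpha(h)\geq0$, this extends to all states: apply it to
$(1-\lambda)\rho+\lambda I/d$ and let $\lambda\to0$. The function
$\Tr\rho\,\alpha(h)$ is linear in $\rho$ and, by (\ref{alpha}), convex in $h$.
The states form a compact convex set, so the minimax theorem gives
$$
\min_{h\in\cH}\|\alpha(h)\|=\sup_\rho\inf_{h\in\cH}\Tr\rho\,\alpha(h)\leq v.
$$
\end{proof}

\begin{remark}
Consider the channels
$\Lambda_t(\rho):=e^{itK}\Lambda(e^{-itH}\rho e^{itH})e^{-itK}$. Let $F_\infty$
be the largest SLD Fisher information about $t$ that can be extracted, per copy,
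from many copies of $\Lambda_t$. Zhou and Jiang \cite{ZJ} proved that
$F_\infty=4\min\|\alpha(h)\|$, where $h$ ranges over all the solutions of
$(E_1)$, provided that there are any. Thus $4R(\Lambda)\geq F_\infty$. Equality
holds if $\cS=M_d$. It also holds for measurements with $\nu\geq3$, because then
$\alpha(h)=\Gamma(h^2)-H^2$ always lies in $\cS$. For these channels the Fisher
information needed to implement them equals the Fisher information that they
can deliver. If $\nu=2$, on the contrary, $F_\infty$ is finite while
$R(\Lambda)$ is infinite.
\end{remark}

The results for one charge are collected in Table I.

\begin{center}
\textsc{Table I}

\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
index & exact implementation & $\eps_{SLD}(\sigma)$ for large $\sigma$ &
$R(\Lambda)$\\
\hline
$\nu=1$ & no & $\sim\gamma/(2\sigma)$ & $\infty$\\
$\nu=2$ & no & $\asymp\sigma^{-2}$ & $\infty$\\
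$3\leq\nu<\infty$ & no & $\asymp\sigma^{-\nu}$ & $\min_{\cH}\|\alpha\|$\\
$\nu=\infty$ & yes & $0$ & $\min_{\cH}\|\alpha\|$\\
\hline
\end{tabular}
\end{center}

\end{document}
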